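```latex
\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\tr}{tr}
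\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Obstacles and anisotropic permittivities]{Determining electromagnetic
obstacles and arbitrary anisotropic permittivities in a conducting medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the impedance map of a conducting body, known on any open piece
of the boundary and any band of frequencies, determines an embedded obstacle,
its boundary condition and the surrounding medium. The conductivity and the
permeability are unknown smooth positive functions. The permittivity is an
unknown bounded measurable matrix, possibly dispersive and non-symmetric.
It is determined exactly, with no freedom of changing variables.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns an inverse boundary value problem for Maxwell's equations
in which both an obstacle and the medium around it are unknown. Let
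$\Omega\subset\R^3$ be a smooth bounded domain and let $D\Subset\Omega$ be the
obstacle. At frequency $\omega$ the fields satisfy
\begin{equation}\label{max}
\left\{\begin{array}{l}
\curl E=i\omega\mu H,\quad \curl H=(\sigma-i\omega\eps)E
\quad\text{in }\Omega\setminus\overline D,\\[2pt]
\nu\wedge E|_{\partial\Omega}=f .
\end{array}\right.
\end{equation}
In the terminology of Zhou \cite{Z}, each component of $\partial D$ is either
magnetic-hard ($\nu\wedge H=0$) or magnetic-soft ($\nu\wedge E=0$). For an open
set $\Gamma\subset\partial\Omega$, the local impedance map sends data $f$
supported in $\Gamma$ to $\nu\wedge H|_\Gamma$. We ask whether it determines
$D$, the conductivity $\sigma$, the permeability $\mu$ and the permittivity
$\eps$, when $\eps$ is a general matrix.

The scalar model is Calder\'on's problem \cite{C}. Sylvester and Uhlmann
\cite{SU} solved it for smooth isotropic conductivities by means of complex
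geometric optics (CGO) solutions. Smooth anisotropic conductivities, with data
on an arbitrary $\Gamma$, were treated very recently in \cite{OAI}. C\^arstea,
Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} extended that result and showed
that the kernel of the linearized problem consists of infinitesimal changes of
variables. Feizmohammadi and Krupchyk \cite{FK} then gave a CGO proof of the
isotropic case.

Ikehata's enclosure method \cite{I} locates an obstacle from the growth or
decay of a boundary integral of CGO solutions. Zhou \cite{Z} carried it over to
Maxwell's equations and recovered the convex hull of $D$ from full boundary
data at one frequency, in a known, isotropic and non-dissipative medium. Kar
and Sini \cite{KS} weakened the assumptions on $\partial D$. The simultaneous
recovery of an obstacle and a medium was studied, for restricted classes of
media, in \cite{DLL}.

Without an obstacle, uniqueness for isotropic electromagnetic parameters is
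proved in \cite{OPS,OS,CZ}, following the linearized result \cite{SIC}. For
local data see \cite{COS,BMR}. The anisotropic uniqueness theorems of
\cite{KLS,KSU} assume that the coefficients are smooth and that $\eps$ is a
scalar multiple of $\mu$. This excludes birefringence, and in particular every
anisotropic nonmagnetic material. For independent tensors, see \cite{HT} on
recovery at the boundary.

We show that in a medium with smooth scalar $\sigma,\mu>0$, data on a band of
frequencies determine $D$, $\sigma$, $\mu$ and an \emph{arbitrary bounded
measurable matrix} $\eps$. There is no smallness, symmetry or genericity
assumption, and the medium need not be known near $\Gamma$. This does not
settle the anisotropic problem in general: our argument does not cover a single
frequency, tensor-valued $\sigma$ or $\mu$, or non-dispersive crystals with
$\sigma=0$.

The proof starts from the observation that dissipation helps. As $\omega\to0$
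the admittivity $\sigma-i\omega\eps$ becomes smooth and isotropic. (The link
between this limit and Calder\'on's problem is due to Lassas \cite{L}.) So the
first Taylor coefficient at which two permittivities differ satisfies an exact
linear identity: it annihilates all tensor products of quasi-static electric
fields. Gradient fields alone leave the infinitesimal changes of variables
undetermined. We show that magnetically induced fields remove this freedom, and
that the vector identity reduces to a sequence of identities for pairs of
\emph{scalar} solutions. These are analyzed by the method of \cite{FK}, which we
extend to expressions with derivatives and distribution coefficients. The
passage from local to global, by inversion in a sphere and Runge approximation,
follows \cite{DKSU,FK}.

Section 2 sets up the direct problem and states the results. Section 3 contains
the CGO solutions and a Phragm\'en--Lindel\"of principle. We prove a local
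vanishing theorem in Section 4 and the main theorems in Section 5. Section 6
discusses inclusions and lossless media. Well-posedness and the low-frequency
limit are proved in Appendix A.

\section{The direct problem and the main result}
Fix a bounded domain $\Omega\subset\R^3$ with smooth boundary, a nonempty open
set $\Gamma\subset\partial\Omega$, and $0<\omega_*\le\infty$. A
\emph{configuration} consists of the following.
\begin{itemize}
\item An open set $D\Subset\Omega$, possibly empty, with smooth boundary and
with $G=\Omega\setminus\overline D$ connected. Each component of $\partial D$
is labelled hard or soft.
\item Positive functions $\sigma,\mu\in C^\infty(\overline G)$.
\item A real-analytic map $\omega\mapsto\eps(\omega)$ from $[0,\omega_*)$ to
$L^\infty(G;\C^{3\times3})$ which is passive:
$\Im(\eps(\omega)v\cdot\bar v)\ge0$ for $v\in\C^3$.
\end{itemize}
For example, $\eps$ may be any bounded measurable real symmetric matrix
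independent of $\omega$.

\medskip\noindent\textbf{Notation.}
The dot product is bilinear and $|\cdot|$ is the Hermitian norm. Let $\cV$ be
the space of $E\in H(\curl,G)$ with $\nu\wedge E=0$ on $\partial\Omega$ and on
the soft components, and let $\cV_0=\{E\in\cV:\curl E=0\}$. We denote by $O$ a
ball centered on $\Gamma$, so small that $O\cap\partial\Omega\subset\Gamma$,
$O\cap\Omega$ is connected and $\overline O$ misses the obstacles. We extend
$\sigma$ and $\mu$ to smooth positive functions on $\R^3$. Elements of $\cV$,
extended by zero, lie in $H(\curl,G\cup O)$. Hence, for smooth $Q$ and $h$
compactly supported in $G\cup O$,
\begin{equation}\label{orth}
\int_G\curl Q\cdot\Phi=0\quad(\Phi\in\cV_0),\qquad
\int_G\nabla h\cdot\curl\Phi=0\quad(\Phi\in\cV).
\end{equation}
We use unique continuation for scalar second order elliptic equations with
smooth coefficients. It applies also to systems $\curl X=0$,
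$\dv(\sigma X)=0$, since $X$ is locally a gradient.

\medskip\noindent\textbf{Admissibility.}
Put
\[
b_\omega(E,\Phi)=\int_G\mu^{-1}\curl E\cdot\curl\Phi
-\big(i\omega\sigma+\omega^2\eps(\omega)\big)E\cdot\Phi .
\]
Let $F$ be a smooth field vanishing near $\overline D$. Problem \eqref{max} with
$f=\nu\wedge F$ asks for $E\in F+\cV$ with $b_\omega(E,\Phi)=0$ for all
$\Phi\in\cV$. By Proposition \ref{direct} it has a unique solution $E(\omega)$
for every $\omega\in(0,\omega_*)$. For $f$ supported in $\Gamma$ we set
$\Lambda_\omega f=\nu\wedge H|_\Gamma$, so that
\begin{equation}\label{imp}
-i\omega\int_\Gamma\Lambda_\omega(\nu\wedge F)\cdot F'
=b_\omega(E(\omega),F'),\qquad F,F'\in C_c^\infty(O)^3 .
\end{equation}
For $K,J\in L^2(G)^3$, let $E=\cR(K,J)\in\cV$ be the solution of
\begin{equation}\label{qs}
\int_G(\mu^{-1}\curl E-K)\cdot\curl\Phi=0\ \ (\Phi\in\cV),\qquad
\int_G(\sigma E-J)\cdot\Phi=0\ \ (\Phi\in\cV_0).
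\end{equation}
Proposition \ref{direct} also shows that $\cR$ is well defined and bounded, and
that $E(\omega)$ is analytic on $[0,\omega_*)$ with value
\begin{equation}\label{EF}
E^F=F-\cR(\mu^{-1}\curl F,\sigma F)
\end{equation}
at $\omega=0$. The field $E^F$ satisfies the equations \eqref{qs} with $K=J=0$
and does not depend on $\eps$.

\medskip\noindent\textbf{Main result.}

\begin{theorem}\label{main}
Suppose that two configurations satisfy $\Lambda^1_\omega=\Lambda^2_\omega$ for
all $\omega$ in a subset of $(0,\omega_*)$ with an accumulation point in
$[0,\omega_*)$. Then $D_1=D_2$, the boundary conditions on the obstacle are the
same, and
\[
\sigma_1=\sigma_2,\qquad\mu_1=\mu_2,\qquad
\eps_1(\omega)=\eps_2(\omega)\quad\text{for all }\omega\in[0,\omega_*).
\]
\end{theorem}

Thus two different configurations are distinguished by every frequency outside
a discrete set. The main step is a completeness theorem.

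\begin{theorem}\label{dense}
Let $M\in L^\infty(G;\C^{3\times3})$. If $\int_GME^F\cdot E^{F'}=0$ for all
$F,F'\in C_c^\infty(O)^3$, then $M=0$. Equivalently, the products
$E^F\otimes E^{F'}$ span a dense subspace of $L^1(G;\C^{3\times3})$.
\end{theorem}

\section{Complex geometric optics solutions}
Let $\cN=\{\zeta\in\C^3:\zeta\cdot\zeta=0\}$. In Sections 3 and 4, the
coefficients $\sigma,\sigma_1,\sigma_2,\mu$ are smooth and positive on $\R^3$
and constant outside a compact set. We first recall the solutions of \cite{SU}
and their $\dbar$-equation \cite{BC,NA}, in the form used in \cite{FK}.

\begin{lemma}\label{cgo}
There is $L\ge1$ such that for $\zeta\in\cN$, $|\zeta|\ge L$, the equation
$\dv(\sigma\nabla u)=0$ has a solution
$u_\zeta=\sigma^{-1/2}e^{\zeta\cdot x}(1+r_\zeta)$ in $\R^3$, smooth in
$(x,\zeta)$. The remainder and each of its $x$-derivatives are
$O(|\zeta|^{-1})$, locally uniformly in $x$. If $\zeta=\zeta(z)$ is
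holomorphic, then
\[
\dbar_zu_\zeta=\int u_{\tilde\zeta}\,d\kappa_z(\tilde\zeta),
\]
where $\kappa_z$ is a measure on
$\{\tilde\zeta\in\cN:\Re\tilde\zeta=\Re\zeta\}$ of total variation at most
$C|\zeta'|\,|\zeta|^{-2}$.
\end{lemma}

\begin{proof}
Let $q=\sigma^{-1/2}\Delta\sigma^{1/2}$ and
$p=(\zeta+i\xi)\cdot(\zeta+i\xi)$. Faddeev's fundamental solution
$\cG_\zeta(x)=(2\pi)^{-3}\int e^{(\zeta+i\xi)\cdot x}p^{-1}d\xi$ of $\Delta$
depends only on $\Re\zeta$. By rotation and scaling, the harmonic function
$\cG_\zeta+1/(4\pi|x|)$ is smooth in $(x,\zeta)$. By \cite{SU}, convolution
with $e^{-\zeta\cdot x}\cG_\zeta$ has norm $O(|\zeta|^{-1})$ on $L^2$ of any
fixed ball. So $\psi=e^{\zeta\cdot x}+\cG_\zeta*(q\psi)$ is uniquely solvable
for large $|\zeta|$, and we put $u_\zeta=\sigma^{-1/2}\psi$. The bounds on
$r_\zeta$ follow by induction, since convolution commutes with derivatives.

The zero set of $p$ is a circle of radius $|\Re\zeta|$ through $\xi=0$. There
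the $\xi$-gradients of $\Re p$ and $\Im p$ are orthogonal and have length
$2|\Re\zeta|$. Therefore
\[
\dbar_zp^{-1}=\pi\,\overline{\partial_zp}\;\delta(p)
=\pi\,\overline{2i\zeta'\cdot\xi}\;\frac{ds}{4|\Re\zeta|^2},
\]
where $ds$ is arclength on the circle. Differentiate the integral equation and
use $\cG_{\zeta+i\xi}=\cG_\zeta$. This gives the stated formula, with
$\tilde\zeta=\zeta+i\xi$ and
$d\kappa_z=(2\pi)^{-3}\,\widehat{q(1+r_\zeta)}(\xi)\,\dbar_zp^{-1}$. The
Fourier transform is $O((1+|\xi|)^{-3})$ uniformly in $\zeta$, which gives the
bound on $\kappa_z$.
\end{proof}

The same integral equation, with $\Re\zeta=\tau e_1$ and $\tau$ large, solves
$\dv(\sigma\nabla u)=f$ for $f\in C_c^\infty(U)$, $U$ a ball, with
\begin{equation}\label{solve}
\|e^{-\tau x_1}u\|_{C^2(\overline U)}
\le C\tau^N\|e^{-\tau x_1}f\|_{C^N}
\end{equation}
for some fixed $N$.

\begin{lemma}\label{disc}
On the disc $|z|\le r$, let $f\in C^1$ and let $\Phi\in C^3$ be real, with
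\[
\lambda:=\partial\dbar\Phi(0)-r\sup|\nabla^3\Phi|>0 .
\]
Suppose that $e^\Phi|f|$ has a positive maximum $m$ at $0$, and that
$e^\Phi|\dbar f|\le\delta m$. Then $\min(1,\lambda r^2)\le4\delta r$.
\end{lemma}

\begin{proof}
By Taylor's formula, $\Phi\ge\Re P+\lambda|z|^2$ for a holomorphic polynomial
$P$ with $P(0)=\Phi(0)$. The Cauchy--Pompeiu formula for $e^Pf$ gives
$m\le me^{-\lambda r^2}+2\delta rm$.
\end{proof}

We parametrize pairs of null vectors as follows. For $s,t\in\C^2$ put
\[
[s,t]=\big(s_1t_1-s_2t_2,\ i(s_1t_1+s_2t_2),\ s_1t_2+s_2t_1\big).
\]
This identifies $\C^3$ with the symmetric square of $\C^2$. Every vector has
the form $[s,t]$, because binary quadratic forms factor, and
\[
|s||t|\le|[s,t]|\le\sqrt2\,|s||t|,\qquad[s,t]\cdot[s,t]=\det(s,t)^2 .
\]
Every $w=(\zeta,\eta)\in\cN^2$ can be written as
$w(s,t)=([s+t,s+t],-[s-t,s-t])$. Then $|w|\asymp|s|^2+|t|^2$, and with
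$Z=\zeta+\eta$,
\begin{equation}\label{spin}
Z=4[s,t],\qquad\zeta=\tfrac12Z+[s,s]+[t,t],\qquad
\eta=\tfrac12Z-[s,s]-[t,t].
\end{equation}
If $Z\ne0$ and $|Z\cdot Z|\ge|Z|^2/2$, the unit vectors $\hat s=s/|s|$,
$\hat t=t/|t|$ satisfy $|\det(\hat s,\hat t)|^2\ge1/2$. In that case
\begin{equation}\label{basis}
[\hat s,\hat s],\ [\hat s,\hat t],\ [\hat t,\hat t]
\quad\text{belong to a compact set of bases of }\C^3 .
\end{equation}

Let
\[
\cP=\{w=(\zeta,\eta)\in\cN^2:\ |\zeta|,|\eta|\ge L,\
\Re(\zeta+\eta)=Ae_1\text{ with }A\ge1\}.
\]
We write $\alpha=\Re\zeta$ and $\beta=\Re\eta$, and note that
$|w|^2=A^2+|\alpha-\beta|^2$. For $T:\cP\to\C$, let $T^*(\alpha,A)$ be the
maximum of $|T|$ over the points with these real parts. The next result is
\cite[Proposition 2.3]{FK}, in a slightly different range and with boundedness
replaced by polynomial growth. The idea of maximizing a weighted modulus and
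testing on holomorphic discs is taken from that paper. We need the more general
statement, so we give a full proof.

\begin{proposition}\label{PL}
Let $T$ be continuous on $\cP$ and $C^1$ along holomorphic discs in $\cP$.
Suppose that, for some positive constants,
\begin{enumerate}
\item $|T|\le C|w|^N$;
\item $|\dbar T|\le C(|\zeta'||\zeta|^{-2}+|\eta'||\eta|^{-2})\,T^*$ along all
such discs;
\item $|T|\le Ce^{-c_0A}$ when $|\alpha/A-e_1/2|\le d_0$.
\end{enumerate}
Then there are $C,c>0$ such that $|T|\le C|w|^{N+1}e^{-cA}$ when $|w|\ge2A$.
\end{proposition}

\begin{proof}
\emph{Step 1: decay for bounded $|w|/A$.}
Let $Y=\R^3\setminus\{0,e_1\}$. For $A>0$ and $\alpha/A\in Y$ define the
indicator function
\[
\cI(\alpha,A)=
\limsup_{\tau\to\infty,\ (\tilde\alpha,\tilde A)\to(\alpha,A)}
\tau^{-1}\log T^*(\tau\tilde\alpha,\tau\tilde A)\in[-\infty,0].
\]
It is upper semicontinuous and homogeneous of degree one. The set
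$\Sigma=\{y\in Y:\cI(y,1)=0\}$ is closed in $Y$ and, by (3), does not contain
$e_1/2$. We show that $\Sigma$ is empty.

Fix $w\in\cN^2$ with $\alpha+\beta=e_1$ and $\alpha\in Y$. Keep $Z_2,Z_3$ fixed,
and regard $\zeta\cdot\zeta=\eta\cdot\eta=0$ as equations for $(\zeta,Z_1)$.
Their linearizations are
\begin{equation}\label{tangent}
\zeta\cdot\zeta'=0,\qquad\eta\cdot\zeta'-\eta_1Z_1'=0 .
\end{equation}
These are independent, since otherwise $\zeta_1=\eta_1=0$. So every solution of
\eqref{tangent} is tangent to a holomorphic disc on which $Z_2,Z_3$ are
constant, and nearby points lie on nearby such discs.

Let $\rho$ be a smooth real function with $n=\nabla\rho(\alpha)\ne0$. Along
such a disc, $2\partial[\rho(\alpha/A)]=n\cdot\zeta'-(n\cdot\alpha)Z_1'$ at
$w$. We claim that this can vanish on all solutions of \eqref{tangent} only if
\begin{equation}\label{exc}
n\parallel e_1\quad\text{and}\quad\alpha_1=1/2 .
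\end{equation}
Indeed, if it does, then $n=k\zeta+k'\eta$ and $n\cdot\alpha=k'\eta_1$ for some
$k,k'\in\C$. Write $k\zeta=a+ib$ and $k'\eta=a'-ib$ with $a,a',b$ real. Then
\[
n=a+a',\quad b_1=0,\quad a_1'=n\cdot\alpha,\quad
|a|=|a'|=|b|\ne0,\quad a,a'\perp b .
\]
We have $\alpha\in\gamma a+\R b$ and $\beta\in\gamma'a'+\R b$ for some real
$\gamma,\gamma'$, so $e_1=\gamma a+\gamma'a'$. The equation
$a'\cdot e_1=n\cdot\alpha$ now gives $\gamma=\gamma'$. Hence $e_1=\gamma n$ and
$\alpha_1-\beta_1=\gamma^2(a-a')\cdot(a+a')=0$, which is \eqref{exc}.

Next suppose that a closed ellipsoid in $Y$ has its interior disjoint from
$\Sigma$, and meets $\Sigma$ at a point $y_0$ where \eqref{exc} fails for its
normal. Choose $\rho$ near $y_0$ such that $\rho(y_0)=0$, $\nabla\rho(y_0)$ is
the inner normal, and $\rho<0$ on $\Sigma\setminus\{y_0\}$. Take a small closed
ball about $y_0$ on which $\nabla\rho\neq0$ and \eqref{exc} fails. By the claim
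and compactness, if $\ell$ is large, then through every $w$ with $A=1$ and
$\alpha$ in this ball there is a disc with
\[
\partial\dbar\big(Ae^{\ell\rho(\alpha/A)}\big)
=e^{\ell\rho}\big(\ell^2|\partial[\rho(\alpha/A)]|^2+O(\ell)\big)>0
\quad\text{at }w .
\]
For small $\delta_0>0$, the function $\cI(y,1)+\delta_0(e^{\ell\rho(y)}-1)$ is
negative on the boundary of the ball and zero at $y_0$. So it has a maximum
$m_0\ge0$ at an interior point $y_*$. Put
\[
\Phi=A\big(\delta_0(e^{\ell\rho(\alpha/A)}-1)-m_0\big)
-|(\alpha,A)-(y_*,1)|^4 .
\]
Then $\cI+\Phi$ has a strict local maximum $0$ at $(y_*,1)$. By the definition
of $\cI$, there are $\tau_j\to\infty$ for which
$e^{\tau_j\Phi}|T(\tau_jw)|$, restricted to a fixed compact neighborhood of
$(y_*,1)$ in the real parts, has a positive maximum at points $w_j$ with
$(\alpha_j,A_j)\to(y_*,1)$. Pass to a subsequence with $w_j\to w$, and take
discs through $w_j$ converging to the disc chosen at $w$. Lemma \ref{disc}
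applies to $\tau_j\Phi$ with a fixed small $r$, with $\lambda\ge c\tau_j$, and
with $\delta=O(\tau_j^{-1})$ by (2). This is a contradiction for large $j$.

Apply this first to the ellipsoids
$(y_1-\frac12)^2/d^2+(y_2^2+y_3^2)/R^2\le1$, with $d$ small and $R$ increasing
from $d$. Condition \eqref{exc} never holds on their boundaries, so none of
them meets $\Sigma$. Thus $\Sigma$ misses the plane $y_1=1/2$. If $\Sigma$ were
nonempty, some ball in the connected set $Y$ would touch it, again a
contradiction. Hence $\Sigma=\emptyset$. By compactness, for each $K>2$ there
is $c_K>0$ with
\begin{equation}\label{finite}
|T|\le C_Ke^{-c_KA}\qquad\text{when }2A\le|w|\le KA .
\end{equation}

\emph{Step 2: large $|w|/A$.}
Let $\cP'=\{w\in\cP:|w|\ge2A,\ A\ge6L\}$. These two inequalities imply
$|\zeta|,|\eta|\ge|w|/6\ge 2L$. We choose large absolute constants $K_1$ and
then $K$, put $c=c_K/2$, and finally choose a large $A_0\ge(N+1)/c$. For
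$0<\varkappa\le c$ let
\[
\Phi=cA+\frac{cA^2}{|w|}-A^{1/2}-(N+1)\log|w|
-\varkappa A\big(\log|w|-\tfrac12\log A\big).
\]
This weight depends only on $\Re w$. By (1), $e^\Phi|T|\to0$ as $|w|\to\infty$
in $\cP'$. We may assume that its maximum is positive, attained at $w$. We claim
that $|w|\le KA$ or $A\le A_0$. Suppose not.

\emph{Case 1: $|Z|\ge K_1A$.}
Then $|Z\cdot Z|\ge|Z|^2/2$. By \eqref{basis}, the map $[\cdot,\cdot]$ is
uniformly a submersion at $(\hat s,\hat t)$. So there is a holomorphic disc
$w(z)$ centered at $w$, of radius comparable to $|Z|$, with $Z(z)=Z+ze_1$ and
$|w(z)|\asymp|w|$. By Cauchy's estimates, $\nabla^j\log|w(z)|=O(|Z|^{-j})$ for
$j\ge1$ on $|z|\le1$, and this part of the disc lies in $\cP'$. As
$A(z)=A+\Re z$,
\[
\partial\dbar\Phi(0)=\frac{1}{16A^{3/2}}+O(A^{-2})
+\frac c{|w|}\Big(\frac12+O(K_1^{-1})\Big)
+\frac\varkappa A\Big(\frac18+O(K_1^{-1})\Big).
\]
The third derivatives are $O(A^{-1})(A^{-3/2}+c/|w|+\varkappa/A)$. So Lemma
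\ref{disc} applies with $r=1$, $\lambda\ge A^{-3/2}/32$ and
$\delta=O(|Z|^{-1}|w|^{-1})=O(A^{-2})$. This is impossible for large $A_0$.

\emph{Case 2: $|Z|<K_1A$.}
Let $\vartheta=|Z|/|w|<K_1A/|w|$. Write $w=w(s,t)$ with $|t|\le|s|$, so that
$|t|/|s|=O(\vartheta)$. On the disc $w(z)=w(e^{z/2}s,e^{-z/2}t)$, $|z|\le1$,
the vector $Z$ is constant. By \eqref{spin},
\[
|w(z)|^2=2\big|e^z[s,s]+e^{-z}[t,t]\big|^2+\tfrac12|Z|^2
=|w|^2e^{2\Re z}(1+O(\vartheta^2)),
\]
with the error measured in $C^3$. The disc lies in $\cP'$. On it, $\Phi$ is the
sum of an affine function of $\Re z$, of $(cA^2/|w|)e^{-\Re z}$, and of a term
whose $C^3$ norm is at most
\[
CcA\vartheta^2\le C\frac{K_1^2}{K}\,\frac{cA^2}{|w|},
\]
with $C$ absolute. For $K\gg K_1^2$, Lemma \ref{disc} applies with a small
absolute $r$, $\lambda\ge cA^2/(10|w|)$ and $\delta=O(|w|^{-1})$. This too is
impossible for large $A_0$.

The claim follows. By (1) and \eqref{finite}, the maximum is bounded
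independently of $\varkappa$. Letting $\varkappa\to0$ gives
$|T|\le C|w|^{N+1}e^{-cA+\sqrt A}$ on $\cP'$. For $A\le6L$ we use (1).
\end{proof}

\section{Local vanishing}
Let $\cC\subset\{x_1\le0\}$ be a closed ball with $0\in\partial\cC$. We consider
two kinds of pairs of solutions. \emph{Scalar pairs} $(u,v)$ satisfy
$\dv(\sigma_1\nabla u)=\dv(\sigma_2\nabla v)=0$. \emph{Quasi-static pairs}
$(E,E')$ consist of solutions of
\begin{equation}\label{eddy}
\curl(\mu^{-1}\curl E)=0,\qquad\dv(\sigma E)=0 .
\end{equation}
A \emph{form} is a finite bilinear expression
$\mathfrak b(u,v)=\sum c_{ab}\,\partial^au\,\partial^bv$, or its analogue for
vector fields, whose coefficients are distributions defined near $0$ and
supported in $\cC$. For a ball $U$ centered at $0$, put
\[
\|u\|_\tau=\sup_Ue^{-\tau x_1}(|u|+|\nabla u|).
\]

\begin{definition}
A form is \emph{negligible} if there are a ball $U$ centered at $0$, a cutoff
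$\chi\in C_c^\infty(U)$ equal to $1$ near $0$ and supported where the form is
defined, and $C,c>0$, such that
\[
|\langle\mathfrak b(u,v),\chi\rangle|\le Ce^{-c\tau}\|u\|_\tau\|v\|_\tau
\]
for all large $\tau$ and all pairs of solutions in $C^\infty(\overline U)$.
\end{definition}

Outside any neighborhood of $0$ we have $x_1\le-c<0$ on $\cC$. Interior
elliptic estimates therefore show that the definition does not depend on
$\chi$, and that the divergence of a vector of forms is negligible. We write
$\equiv$ for equality on solutions, up to such a divergence. The ball $U$ may
always be enlarged.

For a compactly supported distribution $f$, let
$\hat f(Z)=\langle f,e^{Z\cdot x}\rangle$. In this section $Z=(A,i\xi)$, where
$\xi\in\R^2$ is fixed and $A\to+\infty$. We call a quantity \emph{small} if it
is $O(e^{-cA})$ for every $\xi$, with $c>0$ independent of $\xi$. The growth of
a Laplace transform on the positive axis determines the right end of the
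support. Applying this for each $\xi$ gives
\begin{equation}\label{PW}
\hat f(Z)\text{ is small}\quad\Longrightarrow\quad f=0\text{ near }0 .
\end{equation}
Write $Z=4[s,t]$, and let $\theta_+,\theta_-$ be unit multiples of
$[s,s],[t,t]$. They are null vectors with $\theta_\pm\cdot Z=0$. For large $A$
they are uniformly independent, by \eqref{basis}.

\begin{lemma}\label{symbol}
Let $\mathfrak b=\sum_{|a|+|b|\le k}c_{ab}\,\partial^au\,\partial^bv$ be
negligible for scalar pairs. Then for $\theta=\theta_\pm$ the quantity
\begin{equation}\label{top}
\sum_{|a|+|b|=k}\theta^a(-\theta)^b\,
\big\langle\chi(\sigma_1\sigma_2)^{-1/2}c_{ab},\,e^{Z\cdot x}\big\rangle
\end{equation}
is small.
\end{lemma}

\begin{proof}
Take $u_\zeta,v_\eta$ from Lemma \ref{cgo}, and put
$T(w)=\langle\mathfrak b(u_\zeta,v_\eta),\chi\rangle$. Hypothesis (1) of
Proposition \ref{PL} holds because the $\chi c_{ab}$ have finite order and are
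supported in $\{x_1\le0\}$. Hypothesis (2) follows from Lemma \ref{cgo}. If
$|\alpha/A-e_1/2|\le d_0$ and $\tau=A/2$, then $\|u_\zeta\|_\tau$ and
$\|v_\eta\|_\tau$ are at most $CAe^{Cd_0A}$. So (3) holds for small $d_0$.

Let $\lambda\gg A$, and rescale $s$ and $t$, keeping $Z$ fixed, so that
$[s,s]=\lambda\theta_+$. By \eqref{spin}, $\zeta=\lambda\theta_++O(A)$ and
$\eta=-\lambda\theta_++O(A)$. By Lemma \ref{cgo}, \eqref{top} equals
$\lambda^{-k}T(w)+O(A^{N'}/\lambda)$ for some $N'$. By Proposition \ref{PL} it
is therefore $O(\lambda^{N+1}e^{-cA}+A^{N'}/\lambda)$. Now take
$\lambda=e^{cA/(N+2)}$. For $\theta_-$, exchange $s$ and $t$.
\end{proof}

\begin{lemma}\label{scalar}
The following hold near $0$, for forms on scalar pairs.
\begin{enumerate}
\item[(i)] If $u\,X\cdot\nabla v$ is negligible, then $X=0$.
\item[(ii)] If $g\,\nabla u\cdot\nabla v$ is negligible, with $g$ scalar, then
$g=0$.
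\item[(iii)] If $Y\cdot(\nabla u\wedge\nabla v)$ is negligible, then
$Y=\nabla\varphi$ with $\supp\varphi\subset\cC$.
\item[(iv)] If $S\nabla u\cdot\nabla v$ is negligible, with $S$ symmetric, then
\[
(\sigma_1\sigma_2)^{-1/2}S=\nabla X+(\nabla X)^T+fI
\]
for distributions $X,f$ supported in $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in small balls centered at $0$. In these, the complement of $\cC$ is
connected.

(i) Let $X_0=\chi(\sigma_1\sigma_2)^{-1/2}X$. By Lemma \ref{symbol},
$\hat X_0\cdot\theta_\pm$ is small. So $\hat X_0$ is a multiple of $Z$ up to a
small error, and $Z\wedge\hat X_0$ is small. By \eqref{PW}, $\curl X_0=0$ near
$0$. Hence $X_0=\nabla\varphi$ there, with $\varphi=0$ off $\cC$. Put
$y=\sigma_1^{1/2}u$ and $y'=\sigma_2^{1/2}v$, so that $\Delta y=q_1y$ and
$\Delta y'=q_2y'$. Then
\begin{align*}
2u\,X\cdot\nabla v
&=\nabla\varphi\cdot\big(\nabla(yy')+y\nabla y'-y'\nabla y
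-yy'\,\nabla\log\sigma_2\big)\\
&\equiv-\big(\Delta\varphi+\nabla\log\sigma_2\cdot\nabla\varphi
+(q_2-q_1)\varphi\big)\,yy' .
\end{align*}
By Lemma \ref{symbol} with $k=0$ and \eqref{PW}, the last bracket vanishes near
$0$. Unique continuation gives $\varphi=0$.

(ii) We have
$g\nabla u\cdot\nabla v\equiv-u\,\sigma_2\nabla(g/\sigma_2)\cdot\nabla v$. By
(i), $g/\sigma_2$ is constant, and it vanishes off $\cC$.

(iii) We have $Y\cdot(\nabla u\wedge\nabla v)\equiv u\curl Y\cdot\nabla v$, so
$\curl Y=0$ by (i).

(iv) Let $S_0=\chi(\sigma_1\sigma_2)^{-1/2}S$. By Lemma \ref{symbol},
$\hat S_0\theta_\pm\cdot\theta_\pm$ is small. These two functionals on
symmetric matrices are uniformly independent. Their common kernel has dimension
four, so it equals $\{Z\otimes x+x\otimes Z+yI:x\in\C^3,\ y\in\C\}$. Thus
$\hat S_0$ lies in this space up to a small error. Define
\[
(\inc S)_{ij}=\epsilon_{ikl}\epsilon_{jmn}\partial_k\partial_mS_{ln},\qquad
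\mathcal AS=\inc S-\tfrac12(\tr\inc S)I ,
\]
where $\epsilon_{ikl}$ is the permutation symbol. One has
$\mathcal A(\nabla X+(\nabla X)^T+fI)=-\nabla^2f$. So the symbol of the
linearized Cotton operator $\curl\mathcal A$, with the curl taken by rows,
annihilates the above space. By \eqref{PW}, $\curl\mathcal AS_0=0$ near $0$.

Since $\mathcal AS_0$ is symmetric, it equals $-\nabla^2f$ for some $f$. Then
$\mathcal A(S_0-fI)=0$, and hence $\inc(S_0-fI)=0$. Saint-Venant's theorem gives
$S_0-fI=\nabla X+(\nabla X)^T$. Off $\cC$, the field $X$ is conformal Killing,
hence polynomial. Subtracting this polynomial from $X$ and adjusting $f$, we
obtain the support condition.
\end{proof}

\begin{proposition}\label{local}
If $ME\cdot E'$ is negligible for quasi-static pairs, then the matrix $M$
vanishes near $0$.
\end{proposition}

\begin{proof}
Write $H=\mu^{-1}\curl E$ and $H'=\mu^{-1}\curl E'$. We use two kinds of
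solutions of \eqref{eddy}. The first are the gradients $E=\nabla u$ with
$\dv(\sigma\nabla u)=0$. For these $H=0$.

The second are \emph{induced fields}. Let $\dv(\mu\nabla h)=0$ in $3U$. Apply
Poincar\'e's formula on $2\overline U$, centered at the point where $x_1$ is
least, to get $P$ with $\curl P=\mu\nabla h$. Along the segment from this point
to $x$, the first coordinate is at most $x_1$. Together with interior estimates
on balls of radius $1/\tau$, this bounds $P$ and each of its derivatives by
$C\tau^Ne^{\tau x_1}\|h\|_\tau$, the norm being taken on $3U$. By \eqref{solve}
we can add a gradient to $P$ and obtain a solution $E$ of \eqref{eddy} on
$\overline U$ with
\[
H=\nabla h,\qquad\|E\|_\tau\le C\tau^{N'}\|h\|_\tau .
\]
Gradients satisfy a similar bound. So if inserting these fields in a negligible
form gives a form in the scalar potentials alone, that form is negligible.

Exchanging $E$ and $E'$, we see that the symmetric and antisymmetric parts of
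$M$ are separately negligible.

\emph{The symmetric part $S$.} Inserting two gradients and using Lemma
\ref{scalar}(iv), we get $S=\sigma(\nabla X+(\nabla X)^T+fI)$. Since
$\dv(\sigma E)=\dv(\sigma E')=0$,
\begin{multline*}
\dv\big(\sigma[(X\cdot E)E'+(X\cdot E')E-(E\cdot E')X]\big)
=\sigma(\nabla X+(\nabla X)^T)E\cdot E'\\
-\dv(\sigma X)\,E\cdot E'-\sigma X\cdot(E\wedge\curl E'+E'\wedge\curl E).
\end{multline*}
With $g=\sigma f+\dv(\sigma X)$ and $Y=\sigma\mu X$, this gives
\[
SE\cdot E'\equiv g\,E\cdot E'+Y\cdot(E\wedge H'+E'\wedge H).
\]
For two gradients only the first term remains, so $g=0$ by Lemma
\ref{scalar}(ii). For a gradient and an induced field we then get
$Y\cdot(\nabla u\wedge\nabla h')$. By Lemma \ref{scalar}(iii),
$Y=\nabla\varphi$ with $\supp\varphi\subset\cC$. Since
$\dv(E\wedge H')=\dv(E'\wedge H)=\mu H\cdot H'$, two induced fields now give
\[
SE\cdot E'\equiv-2\varphi\mu\,\nabla h\cdot\nabla h' .
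\]
By Lemma \ref{scalar}(ii), $\varphi=0$. Hence $X=0$, then $f=0$, and $S=0$.

\emph{The antisymmetric part.} It has the form $Y\cdot(E\wedge E')$ for a
vector field $Y$. Two gradients give $Y=\nabla\varphi$ with
$\supp\varphi\subset\cC$, by Lemma \ref{scalar}(iii). A gradient and an induced
field give
$\nabla\varphi\cdot(\nabla u\wedge E')\equiv\varphi\mu\,\nabla u\cdot\nabla h'$.
So $\varphi=0$ by Lemma \ref{scalar}(ii).
\end{proof}

\section{Recovering the obstacle and the medium}

\subsection{A key integral identity}

\begin{lemma}\label{key}
Suppose that two configurations differ only in $\eps$. Let $E_1(\omega)$ be the
solution with permittivity $\eps_1$ and data $F$, and let $E_2'(\omega)$ be the
solution with permittivity $\eps_2^T$ and data $F'$. Then
\[
\frac i\omega\int_\Gamma(\Lambda^1_\omega-\Lambda^2_\omega)(\nu\wedge F)\cdot F'
=\int_G(\eps_1-\eps_2)E_1\cdot E_2' ,\qquad F,F'\in C_c^\infty(O)^3 .
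\]
\end{lemma}

\begin{proof}
Let $E_2$ be the solution with $\eps_2$ and $F$. Both $E_2'-F'$ and $E_1-E_2$
lie in $\cV$. Hence $b^1_\omega(E_1,F')=b^1_\omega(E_1,E_2')$ and
$b^2_\omega(E_2,F')=b^2_\omega(E_2,E_2')=b^2_\omega(E_1,E_2')$. Subtract and use
\eqref{imp}.
\end{proof}

\subsection{Localization}
We apply Section 4 at a point $p$ on the boundary of an open ball $B$, in two
situations:
\begin{enumerate}
\item[(a)] $p$ is the center of $O$, and $B\cap\Omega=\emptyset$;
\item[(b)] $p$ is an interior point, and the quantity under study is already
known to vanish in $B$.
\end{enumerate}
Inversion in $\partial B$ followed by a rigid motion gives conformal
coordinates $x$ near $p$, in which $p=0$ and the complement of $B$ is $\cC$.
Regard $E,H$ as $1$-forms and $\sigma E,\mu H$ as $2$-forms. Then \eqref{eddy}
and the scalar equations keep their form, with $\sigma$ and $\mu$ multiplied by
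the conformal factor. A density $ME\cdot E'\,dx$ also keeps its form. The new
matrix has the same support as $M$, and is scalar if $M$ is.

Take a small ball $U$ about $0$ in these coordinates, with closure in $O$ in
case (a) and in the domain in case (b). Extend the transformed coefficients
from $\overline U$ to $\R^3$ as in Section 3. By Poincar\'e's formula, centered
at the point of $\overline U$ where $x_1$ is least, a closed $1$-form or
$2$-form bounded by $Ce^{\tau x_1}$ has a primitive with a bound of the same
kind.

Choose $c>0$ and $\chi\in C_c^\infty(U)$, equal to $1$ near $0$, such that
\[
\cC\cap\supp\nabla\chi\subset\{x_1\le-2c\},\qquad\supp\chi\subset\{x_1\le c\}.
\]
(Any cutoff satisfies the first condition for some $c$. Multiplying it by a
suitable function of $x_1$ gives the second.) If $J$ is supported in
$\supp\nabla\chi$ and $|J|\le Ce^{\tau x_1}$, then
\begin{equation}\label{cut}
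\|J\|_{L^2}\le Ce^{c\tau},\qquad
\|J\|_{L^2(\R^3\setminus B)}\le Ce^{-2c\tau}.
\end{equation}
Below we compute in the original coordinates, and regard $x_1$ and $\chi$ as
functions near $p$.

Finally, if the boundary of an open set $W$ meets an open set $G'$, there are a
ball $B\subset W$ and a point $p\in\partial B\cap\partial W\cap G'$. To see
this, take the largest ball in $W$ centered at a point of $W$ close to
$\partial W\cap G'$.

\subsection{Proof of Theorem \ref{dense}}
Extend $M$ by zero. Let $E$ solve \eqref{eddy} on $\overline U$, with
$\|E\|_\tau\le1$. Write $\mu^{-1}\curl E=\nabla h$ and $\sigma E=\curl Q$, where
$|h|+|Q|\le Ce^{\tau x_1}$. The fields
\[
K=\mu^{-1}\curl(\chi E)-\nabla(\chi h),\qquad J=\sigma\chi E-\curl(\chi Q)
\]
are supported in $\supp\nabla\chi$ and satisfy \eqref{cut}. By \eqref{orth},
\begin{equation}\label{RKJ}
\cR(\mu^{-1}\curl(\chi E),\sigma\chi E)=\cR(K,J).
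\end{equation}

In situation (a), \eqref{EF}, \eqref{cut} and \eqref{RKJ} give
$\chi E=E^{\chi E}+O(e^{-2c\tau})$ in $L^2(G)$. The same holds for a second
solution $E'$. The hypothesis of the theorem then gives
\begin{equation}\label{negl}
\int\chi^2ME\cdot E'=O(e^{-c\tau}).
\end{equation}
By Proposition \ref{local}, $M=0$ near $p$. We shrink $O$ so that $M=0$ in $O$.
Let $W$ be the component of $G\setminus\supp M$ containing $O\cap\Omega$.

We claim that if $N\in L^2(G)^3$ vanishes in $W$ and $\int N\cdot E^F=0$ for
all $F\in C_c^\infty(O)^3$, then $\int N\cdot\cR(K,J)=0$ for all
$K,J\in L^2(W)^3$. Put $Y=\cR(0,N)\in\cV_0$. The functional
$\Phi\mapsto\int(N-\sigma Y)\cdot\Phi$ vanishes on $\cV_0$. So by \eqref{poin}
there is $\Psi\in\cV$ such that $H=\mu^{-1}\curl\Psi$ satisfies
\begin{equation}\label{adj}
\int_GH\cdot\curl\Phi+\sigma Y\cdot\Phi=\int_GN\cdot\Phi,\qquad\Phi\in\cV .
\end{equation}
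Both sides vanish for $\Phi=E^F$. Since $F-E^F\in\cV$, \eqref{adj} also holds
for $\Phi=F$. The zero extensions of $H$ and $Y$ therefore satisfy
\[
\curl H+\sigma Y=0,\quad\curl Y=0,\quad\dv(\mu H)=0\qquad\text{in }W\cup O .
\]
In particular $\dv(\sigma Y)=0$. Unique continuation from
$O\setminus\overline\Omega$ gives first $Y=0$ and then $H=0$ in $W$. By
\eqref{adj} and \eqref{qs},
$\int N\cdot\cR(K,J)=\int K\cdot\mu H+J\cdot Y=0$, as claimed.

Apply the claim to $N=ME^F$, and then to $N=M^T\cR(K',J')$. We obtain
\[
\int_GM\,\cR(K,J)\cdot\cR(K',J')=0\qquad\text{for all }K,J,K',J'\in L^2(W)^3 .
\]
If $W\ne G$, take a ball $B\subset W$ and
$p\in\partial B\cap\partial W\cap G$. This is situation (b). Now
$\chi E\in\cV$, so the left side of \eqref{RKJ} equals $\chi E$. By
\eqref{cut},
\[
\chi E=\cR(1_BK,1_BJ)+O(e^{-2c\tau})\quad\text{in }L^2(G).
\]
So \eqref{negl} holds again, and $M=0$ near $p$. This contradicts
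$p\in\partial W$. \qed

\subsection{Proof of Theorem \ref{main}}
By analyticity, the quantities \eqref{imp} for the two configurations agree for
all $\omega\in(0,\omega_*)$.

\emph{Step 1: the static data.}
We treat the electric and magnetic problems together, by writing
\[
(d,d',\rho,\cS)=(\nabla,\ \curl,\ \sigma,\ \cV_0)\qquad\text{or}\qquad
(\curl,\ \nabla,\ \mu^{-1},\ \curl\cV).
\]
The space $\cS$ is closed in $L^2(G)^3$; in the second case this follows from
\eqref{poin}. It contains $dP$ for every test function or test field $P$ in
$G$. Define $RJ\in\cS$ by $\int_G(\rho RJ-J)\cdot X=0$ for all $X\in\cS$. The
operator $R$ is bounded and symmetric on $L^2(G)^3$. It equals $\cR(0,\cdot)$ in
the first case and $\curl\cR(\cdot,0)$ in the second.

For the magnetic problem, let $\omega\to0$ in \eqref{imp}. For the electric
problem, take $F$ and $F'$ to be gradients, and divide by $\omega$ first. By
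\eqref{EF}, in both cases we find that
\begin{equation}\label{static}
\int_{G_j}\rho_j\big(dP-R_j(\rho_jdP)\big)\cdot dP'
\quad\text{does not depend on }j,\qquad P,P'\in C_c^\infty(O).
\end{equation}

\emph{Step 2: $\sigma$ and $\mu$.}
For $j=1,2$, let $u_j$ solve $\dv(\sigma_j\nabla u_j)=0$ on $\overline U$ in the
electric case, and $\dv(\mu_j\nabla u_j)=0$ in the magnetic case, with
$\|u_j\|_\tau\le1$. Put $X_j=\nabla u_j$ or $X_j=\mu_j\nabla u_j$ respectively.
Write $X_j=dP_j$ and $\rho_jX_j=d'Q_j$ with $|P_j|+|Q_j|\le Ce^{\tau x_1}$. Then
\[
J_j=\rho_jd(\chi P_j)-d'(\chi Q_j)
\]
satisfies \eqref{cut}, and $R_j(\rho_jd(\chi P_j))=R_jJ_j$ by \eqref{orth}. Let
\[
\Theta=\int_\Omega(\rho_1-\rho_2)\,d(\chi P_1)\cdot d(\chi P_2).
\]
In situations (a) and (b) we have
$\Theta=\int\chi^2g\,\nabla u_1\cdot\nabla u_2+O(e^{-c\tau})$, where
$g=1_\Omega(\sigma_1-\sigma_2)$ or $g=1_\Omega(\mu_2-\mu_1)$. So by Lemma
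\ref{scalar}(ii), a bound $\Theta=O(e^{-c\tau})$ implies $\rho_1=\rho_2$ in
$\Omega$ near $p$.

In situation (a), \eqref{static} and \eqref{cut} give
\[
\Theta=\int_{G_1}R_1J_1\cdot\rho_1d(\chi P_2)
-\int_{G_2}\rho_2d(\chi P_1)\cdot R_2J_2=O(e^{-c\tau}).
\]
After shrinking $O$, we thus have $\sigma_1=\sigma_2$ and $\mu_1=\mu_2$ in
$O\cap\Omega$. Consider the interior of the subset of $G_1\cap G_2$ where both
equalities hold, and let $W$ be its component containing $O\cap\Omega$. We
claim that
\begin{equation}\label{RR}
R_1J=R_2J\quad\text{in }W,\qquad J\in L^2(W)^3 .
\end{equation}
Extend $Y=R_1J-R_2J$ by zero to $W\cup O$. It is curl-free in the electric case
and divergence-free in the magnetic case. By the definition of $R_j$, we have
$\int\rho Y\cdot dP'=0$ for $P'\in C_c^\infty(W)$. If this also holds for
$P'\in C_c^\infty(O)$, then $Y=0$ by unique continuation. When $J=\rho\,dP$ with
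$P\in C_c^\infty(O)$, it holds by \eqref{static}. For general $J$ it follows
from this special case, since
$\int R_jJ\cdot\rho\,dP'=\int J\cdot R_j(\rho\,dP')$. This proves \eqref{RR}.

Suppose that $\partial W$ meets $G_1\cap G_2$. Take $B\subset W$ and
$p\in\partial B\cap\partial W\cap G_1\cap G_2$, as in situation (b). Now
$d(\chi P_j)\in\cS_j$, so $R_jJ_j=d(\chi P_j)$. Therefore
\[
\Theta=\int J_1\cdot d(\chi P_2)-\int d(\chi P_1)\cdot J_2
=\int(R_2J_1-R_1J_1)\cdot J_2 .
\]
By \eqref{RR}, the pair $1_BJ_1,1_BJ_2$ contributes zero. The other terms are
$O(e^{-c\tau})$ by \eqref{cut}. So both coefficients agree near $p$, a
contradiction. Hence $W$ is a component of $G_1\cap G_2$.

\emph{Step 3: the obstacle.}
We use the electric problem and a singular solution, in the manner of
\cite{Is}. Suppose $W\ne G_1$. Then there is $p\in\partial W\cap G_1$. By Step
2, $p\in\partial D_2$, and $W$ coincides with $G_2$ near $p$. Let $e$ be a unit
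tangent to $\partial D_2$ at $p$ if this component is soft, and a unit normal if
it is hard. By interior regularity,
\[
\langle X,J\rangle=e\cdot(R_1J)(p),\qquad J\in C_c^\infty(G_1)^3,
\]
defines a distribution $X$. Since $R_1\curl Q=0$ and
$R_1(\sigma_1\nabla\varphi)=\nabla\varphi$ for test fields $Q$ and test
functions $\varphi$, it satisfies
\[
\curl X=0,\qquad\dv(\sigma_1X)=\dv(e\delta_p).
\]
By \eqref{RR} and the boundary condition for $R_2J$, we have $X=0$ in $W$.
Unique continuation gives $X=0$ in $G_1\setminus\{p\}$. Thus $X=\nabla k$ with
$k$ supported at $p$. But then $\dv(\sigma_1\nabla k)$ is zero or has order at
least two, whereas $\dv(e\delta_p)$ has order one. So $W=G_1$. By symmetry
$W=G_2$, and $D_1=D_2$.

Suppose that a component of $\partial D$ is soft in one configuration and hard
in the other. For $\varphi\in C_c^\infty(O)$, the field
$\nabla\varphi-R_j(\sigma\nabla\varphi)$ does not depend on $j$, by \eqref{RR}.
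Its tangential and normal traces on that component both vanish. Extending it by
zero across the component and using unique continuation, we see that it is zero
in $G$. This is impossible if $\nu\wedge\nabla\varphi\ne0$ on $\Gamma$.

\emph{Step 4: the permittivity.}
The configurations now differ only in $\eps$. If $\eps_1\ne\eps_2$, then by
analyticity $\eps_1(\omega)-\eps_2(\omega)=\omega^kM+O(\omega^{k+1})$ in
$L^\infty$, for some $k\ge0$ and $M\ne0$. Divide the identity of Lemma
\ref{key} by $\omega^k$ and let $\omega\to0$. This gives
$\int_GME^F\cdot E^{F'}=0$ for all $F,F'\in C_c^\infty(O)^3$, contradicting
Theorem \ref{dense}. \qed

\section{Inclusions and lossless media}
Theorem \ref{main} covers dielectric inclusions of any measurable shape, with
anisotropic contrast of any sign. For $\eps$ independent of $\omega$, the proof
uses only the first three Taylor coefficients of $\omega\Lambda_\omega$ at
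$\omega=0$.

\begin{remark}
Once the obstacle, $\sigma$ and $\mu$ are known, such an $\eps$ can be recovered
linearly. Let $\Lambda^0_\omega$ be the impedance map of the same configuration
with $\eps=0$. By Lemma \ref{key},
\[
I(F,F'):=\lim_{\omega\to0}\frac i\omega
\int_\Gamma(\Lambda_\omega-\Lambda^0_\omega)(\nu\wedge F)\cdot F'
=\int_G\eps E^F\cdot E^{F'} .
\]
By Theorem \ref{dense}, the integral of $\eps$ against any $L^1$ matrix field is
a limit of finite linear combinations of the numbers $I(F,F')$. The boundary
data and the coefficients in these combinations do not depend on $\eps$.
\end{remark}

Conduction was used to make every positive frequency admissible and to make the
static limit isotropic. The method therefore applies to lossless media whose
anisotropy disappears at zero frequency. An example is a Faraday medium,
$\eps(\omega)E=\eps_0E+i\omega\,g\wedge E$, with $g$ real, bounded and
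measurable.

\begin{theorem}
For $j=1,2$, let $D_j$ and $\mu_j$ be as in Section 2, and let $\sigma_j=0$. Let
$\eps_j(\omega)$ be holomorphic near $\omega=0$ with values in
$L^\infty(G_j;\C^{3\times3})$, and let $\eps_j(0)\in C^\infty(\overline G_j)$ be
a positive scalar function. If $\Lambda^1_\omega=\Lambda^2_\omega$ along a
sequence of nonzero frequencies tending to $0$, then the obstacles and their
boundary conditions coincide, $\mu_1=\mu_2$, and
$\eps_1(\omega)=\eps_2(\omega)$ near $\omega=0$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{direct}(ii) with $\lambda=\omega^2$ and $a=\eps$. The
problem is well posed for small $\omega\ne0$, and its solution is holomorphic at
$0$, with limit \eqref{EF} for $\sigma=\eps(0)$. Section 5 now applies with
$\eps(0)$ in place of $\sigma$. The only change is that the electric data in
Step 1 are obtained by dividing by $\omega^2$.
\end{proof}

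\appendix
\section{Well-posedness and the low-frequency limit}

\begin{proposition}\label{direct}
Let $F$ be a smooth field vanishing near $\overline D$.
\begin{enumerate}
\item[(i)] Problem \eqref{qs} defines a bounded operator
$\cR:L^2(G)^3\times L^2(G)^3\to\cV$.
\item[(ii)] Let $\lambda(\omega)=i\omega$ or $\omega^2$. Let
$a(\omega)\in L^\infty(G;\C^{3\times3})$ be holomorphic near $0$, with
$a(0)=\sigma I$. For small $\omega\ne0$ there is a unique $E\in F+\cV$ with
\[
\int_G\mu^{-1}\curl E\cdot\curl\Phi-\lambda aE\cdot\Phi=0,\qquad\Phi\in\cV .
\]
It extends holomorphically to $\omega=0$, with value $E^F$.
\item[(iii)] For every configuration, \eqref{max} is uniquely solvable for
$0<\omega<\omega_*$. The solution $E(\omega)$ is analytic on $[0,\omega_*)$, and
$E(0)=E^F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\cV=\cV_0\oplus\cV_1$, orthogonally for the inner product
$\int\sigma E\cdot\overline\Phi$. If $E\in\cV_1$, testing with gradients shows
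that $\dv(\sigma E)=0$, and that $\nu\cdot E=0$ on the hard components. On the
other components $\nu\wedge E=0$. By the $H^1$ regularity of such fields
\cite{ABDG} and a partition of unity, $\cV_1$ embeds compactly in $L^2$. Since
$\curl$ is injective on $\cV_1$,
\begin{equation}\label{poin}
\|E\|_{L^2}\le C\|\curl E\|_{L^2},\qquad E\in\cV_1 .
\end{equation}

(i) The first equation in \eqref{qs} determines the $\cV_1$ component of $E$, by
\eqref{poin}. The second determines the $\cV_0$ component.

(ii) For $\omega\ne0$ the problem is equivalent to
\[
\int_G\mu^{-1}\curl E\cdot\curl\Phi-\lambda aE\cdot\Phi=0\ \ (\Phi\in\cV_1),
\qquad\int_GaE\cdot\Phi=0\ \ (\Phi\in\cV_0).
\]
This linear system for $E-F\in\cV$ depends holomorphically on $\omega$ near $0$.
At $\omega=0$ it is invertible, as in (i), and its solution is \eqref{EF}. A
Neumann series finishes the proof.

(iii) For $0<\omega<\omega_*$, passivity gives
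\[
-\Im b_\omega(E,\overline E)\ge\omega\int_G\sigma|E|^2,\qquad
\Re b_\omega(E,\overline E)\ge c\|\curl E\|_{L^2}^2-C_\omega\|E\|_{L^2}^2 .
\]
Hence $|b_\omega(E,\overline E)|\ge c_\omega\|E\|^2_{H(\curl)}$, and the
Lax--Milgram theorem applies. The inverse of an analytic family of invertible
operators is analytic. Near $\omega=0$ we use (ii), with $\lambda=i\omega$ and
$a=\sigma-i\omega\eps$.
\end{proof}

\begin{thebibliography}{CFKU}

\bibitem[ABDG]{ABDG} C. Amrouche, C. Bernardi, M. Dauge and V. Girault,
\emph{Vector potentials in three-dimensional non-smooth domains},
Math. Methods Appl. Sci. 21 (1998), 823--864.

\bibitem[BC]{BC} R. Beals and R. Coifman,
\emph{Multidimensional inverse scatterings and nonl
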